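\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\G}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\SX}{\mathrm{S5X}}
\newcommand{\Eq}{\mathit{eq}}
\newcommand{\Lt}{\mathit{lt}}
\newcommand{\Su}{\mathit{succ}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\biimp}{\Leftrightarrow}
\newcommand{\Dia}{\Diamond}

\title{Group Knowledge in Multi-Agent Systems:\\ Hypercubes, Broadcast and Acyclicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lomuscio, van der Meyden and Ryan showed that the knowledge of individual agents in full systems, hypercubes and homogeneous broadcast systems has a finitely axiomatizable and decidable logic. With three or more agents, both properties are known to fail once the distributed knowledge of all groups can be expressed. We determine exactly which families of groups can be admitted. The logic of a family is finitely axiomatizable, is decidable, and has the finite model property if the family is a $\beta$-acyclic hypergraph. Otherwise it has none of these properties. For the acyclic families we give a complete axiomatization by a single interaction schema. We also show that with $n$ agents their satisfiability problems lie in $\lfloor n/2\rfloor$-NEXPTIME, and that the family of all intervals of agents is complete for this class.
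\end{abstract}

\section{Introduction}

In the interpreted systems model \cite{FHMV95}, an agent knows a fact if the fact holds in all global states compatible with its local state. A group has \emph{distributed knowledge} of the fact if it holds in all global states compatible with the local states of all its members. The laws obeyed by these notions depend on which combinations of local states can occur.

Lomuscio, van der Meyden and Ryan \cite{LMR00} studied \emph{full systems} and \emph{hypercubes}, where all combinations occur. They axiomatized individual knowledge in these systems by a logic S5WD$_n$, proved it decidable, and showed that it is also the logic of homogeneous broadcast systems. They asked for its complexity, and asked which extensions of the language, by distributed knowledge for instance, remain decidable.

Later progress came mostly from the logic of agency STIT. Its atemporal models are essentially full systems, with choices in place of local states. The logic of individual agents, axiomatized by Xu \cite[Ch.~17]{BPX01}, is NEXPTIME-complete. This is due to Marx \cite{Mar99} for two agents and to Balbiani, Herzig and Troquard \cite{BHT08} in general. At the other extreme, Herzig and Schwarzentruber \cite{HS08} showed that the logic of all groups is undecidable and not finitely axiomatizable for $n\geq3$. They used the product logic S5$^n$, for which these facts go back to Maddux \cite{Mad80} and Johnson \cite{Joh69}. Kurucz \cite{Kur02} showed that S5$^3$ also lacks the finite model property.

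Between these extremes one can restrict the nesting of operators \cite{LS11}, or the groups that may be mentioned. The work closest to ours is that of Schwarzentruber \cite{Sch12}, who takes the second course. He proves NEXPTIME-completeness for the individual agents together with the group of all agents, extends this to a particular lattice of groups, and proves NP-completeness for a fixed chain of groups. Some other cases can be read off from results on first-order logic. For example, three agents with the additional groups $\{1,2\}$ and $\{2,3\}$ fall within a monodic fragment of first-order S5 \cite{WZ01}.

In this paper we classify all families of groups. The dividing line is $\beta$-acyclicity, a notion from database theory \cite{Fag83} that also governs the cost of evaluating negative conjunctive queries \cite{Bra12}. It is equivalent to each of finite axiomatizability, decidability and the finite model property. The singletons form an acyclic family, so the axiomatizability and decidability theorems of \cite{LMR00} are a special case. We also determine the worst complexity of a decidable family on $n$ agents: it is $\lfloor n/2\rfloor$-NEXPTIME. Already with four agents, then, there are decidable logics strictly harder than the NP and NEXPTIME fragments above.

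Section~2 gives the definitions and states the results. Section~3 describes the frames that correspond to full systems and hypercubes for an acyclic family, and Section~4 derives the axiomatization. Section~5 proves decidability and the complexity bounds. Section~6 proves the negative results for cyclic families. Section~7 transfers everything to broadcast systems, and Section~8 lists open questions.

\section{Definitions}

We fix a set $A=\{1,\dots,n\}$ of agents, with $n\ge2$. A \emph{group} is a subset of $A$, possibly empty, and a \emph{family} is a non-empty set of groups. We put $\exp_0(x)=x$ and $\exp_{m+1}(x)=2^{\exp_m(x)}$. The class $m$-NEXPTIME is nondeterministic time $\exp_m$ of a polynomial.

\subsection{Kripke models}

The language of a family $\G$ is built from atoms using $\neg$, $\wedge$ and operators $\Box_G$ for $G\in\G$. We write $\Dia_G$ for $\neg\Box_G\neg$, and $\Box_i$ for $\Box_{\{i\}}$. A \emph{$\G$-frame} is a non-empty set of worlds with an equivalence relation $\sim_G$ for each $G\in\G$. The class of $w$ is written $[w]_G$. Models, satisfaction and validity are as usual.

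A map $h$ between $\G$-frames is a \emph{homomorphism} if $h([w]_G)\subseteq[h(w)]_G$ for all $w$ and $G$. It is a \emph{p-morphism} if equality always holds; we do not require surjectivity. If a valuation is pulled back along a p-morphism $h$, then $w$ and $h(w)$ satisfy the same formulae.

A logic is \emph{finitely axiomatizable} if it is the least normal modal logic containing some finite set of formulae. It has the \emph{finite model property} if each non-theorem fails in some finite Kripke model in which all theorems hold everywhere.

\subsection{Hypercube systems and full systems}

\begin{definition}[Full systems and hypercubes \cite{LMR00}]
Let $L_e,L_1,\dots,L_n$ be non-empty sets of states for the environment and the agents. A set $S\subseteq L_e\times L_1\times\dots\times L_n$ of global states is a \emph{full system} if it projects onto $L_1\times\dots\times L_n$. It is a \emph{hypercube} if in addition $L_e$ is a singleton.
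\end{definition}

We regard $S$ as a frame, with $s\sim_Gt$ if $s_i=t_i$ for all $i\in G$. Thus $\Box_G$ expresses distributed knowledge in $G$. Fullness gives the validity of
\begin{equation}\label{meet}
\Box_G\Box_H\phi\biimp\Box_{G\cap H}\phi .
\end{equation}
In particular, common knowledge among two or more agents is expressed by $\Box_\emptyset$. We write $\FS(\G)$ and $\HC(\G)$ for the sets of formulae of the language of $\G$ valid on all full systems and on all hypercubes, respectively. Clearly $\FS(\G)\subseteq\HC(\G)$.

\subsection{Acyclic families}

\begin{definition}[Acyclicity]
A \emph{cycle} in $\G$ is a sequence $x_1,G_1,\dots,x_k,G_k$ with $k\geq3$, where the $x_j$ are distinct agents, the $G_j$ belong to $\G$, and
\[G_j\cap\{x_1,\dots,x_k\}=\{x_j,x_{j+1}\}\]
for all $j$, with indices modulo $k$. A family with no cycle is \emph{$\beta$-acyclic}, or simply \emph{acyclic}.
\end{definition}

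\begin{example}
Suppose that card players draw their hands from separate decks, and that we ask what neighbours could learn by pooling their hands. If the players sit in a row, we may admit all intervals of $A$. This family is acyclic: on any set of agents, the traces of the intervals containing its least element are nested. If three or more players sit round a table, the neighbouring pairs already form a cycle.
\end{example}

We can now state our results.

\begin{theorem}\label{main}
Let $\G$ be a family and let $\mathsf L$ be either $\FS(\G)$ or $\HC(\G)$. The following are equivalent.
\begin{enumerate}
\item $\G$ is acyclic.
\item $\mathsf L$ is finitely axiomatizable.
\item $\mathsf L$ is decidable.
\item $\mathsf L$ has the finite model property.
\item $\mathsf L$ is the logic of the finite full systems (respectively, the finite hypercubes).
\end{enumerate}
\end{theorem}

\begin{theorem}\label{complexity}
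For every acyclic family on $n$ agents, satisfiability in full systems and satisfiability in hypercubes belong to $\lfloor n/2\rfloor$-NEXPTIME. For the family of intervals, both problems are complete for this class.
\end{theorem}

We need some known facts about acyclic families. Write $\G|B$ for $\{G\cap B\mid G\in\G\}$. Acyclicity is plainly preserved by passing to $\G|B$, by deleting groups, and by adding $\emptyset$, singletons or the whole set. A \emph{nest point} is an element $x$ such that the groups containing $x$ form a chain. Their existence is due to Brouwer and Kolen \cite{BK80}, and the strengthening in Corollary~\ref{nestcor}(1) to Brault-Baron \cite{Bra16}. We include proofs.

\begin{lemma}\label{nest}
Let $\G$ be an acyclic family of subsets of a finite set $V$, and let $E\in\G\cup\{\emptyset\}$ with $E\ne V$. Then some nest point lies in $V\setminus E$.
\end{lemma}
\begin{proof}
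We use induction on $|V|$. We may add $\emptyset$ to $\G$, remove $V$, and enlarge $E$ to a maximal group. Call two elements of $V\setminus E$ adjacent if some group contains both, and let $C$ be a connected component. If no group meets $C$, its elements are nest points. Otherwise choose, among the groups meeting $C$, a group $G_0$ with $M=G_0\cap E$ maximal.

We claim that $G\cap E\subseteq M$ for every group $G$ meeting $C$. If not, take a shortest sequence $G_0,c_1,G_1,\dots,c_m,G_m$ with $c_l\in C\cap G_{l-1}\cap G_l$ such that $G_m$ contains some $b\in E\setminus M$. By minimality, $b$ lies in no earlier group of the sequence, and $c_l$ lies only in $G_{l-1}$ and $G_l$. By the choice of $G_0$, the set $M\setminus G_m$ is non-empty. Let $i$ be the largest index such that $G_i$ contains some $a\in M\setminus G_m$. Then $a,G_i,c_{i+1},\dots,c_m,G_m,b,E$ is a cycle, a contradiction.

As $E$ is maximal, $M\neq E$, so $C\cup M$ is a proper subset of $V$. By induction, $\G|(C\cup M)$ has a nest point outside its member $M$. By the claim, all groups containing this point lie within $C\cup M$. So it is a nest point of $\G$.
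\end{proof}

Let $\G^\cap$ be the closure of $\G$ under binary intersections. We call $\G$ \emph{closed} if $\G=\G^\cap$.

\begin{corollary}\label{nestcor}
Let $\G$ be an acyclic family of subsets of a finite set $V$.
\begin{enumerate}
\item If $|V|\geq2$, there are distinct nest points $x,y$ such that no group other than $V$ contains both.
\item If $|\G|\geq2$, there are distinct $H,H'\in\G$ with $G\cap H\subseteq H'$ for all $G\in\G\setminus\{H\}$.
\item $\G^\cap$ is acyclic.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), take a nest point $x$, add $\{x\}$ to $\G$, and apply Lemma~\ref{nest} to the largest group $E\neq V$ containing $x$.

For (2), let $B$ be the set of elements lying in at least two groups. If $B$ is empty, any two groups will do. Otherwise a nest point of $\G|B$ lies in distinct groups $H,H'$ with $H\cap B\subseteq H'$.

For (3), suppose that $\G^\cap$ has a cycle with set of agents $X$, and let $x$ be a nest point of $\G|X$. The members of $\G^\cap|X$ containing $x$ are intersections of members of a chain, so they form a chain. But the cycle provides two incomparable ones.
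\end{proof}

\section{Frames corresponding to hypercubes and full systems}

In this section $\G$ is closed and acyclic. The following property takes over the role played by weak directedness in \cite{LMR00}.

\begin{definition}[Exchange frames]
A $\G$-frame is an \emph{exchange frame} if, for all $H,K\in\G$ and all worlds $t\sim_Ks$, there is a world $u$ such that $t\sim_Hu$, and $u\sim_Gs$ for every $G\in\G$ with $G\cap H\subseteq K$.
\end{definition}

Every full system is an exchange frame: let $u$ agree with $t$ on $H$ and with $s$ on the other agents. Every exchange frame is \emph{monotone}, in the sense that $H\subseteq K$ implies ${\sim_K}\subseteq{\sim_H}$. To see this, take $G=H$.

We first show that pairwise compatible information can be realized in one world. This is an analogue of the passage from pairwise to global consistency in acyclic databases \cite{BFMY83}.

\begin{lemma}\label{patch}
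Let $\cS\subseteq\G$, and let $w_G$, for $G\in\cS$, be worlds of an exchange frame with $w_G\sim_{G\cap H}w_H$ for all $G,H\in\cS$. Then there is a world $w$ with $w\sim_Gw_G$ for all $G\in\cS$.
\end{lemma}
\begin{proof}
This is clear if $|\cS|\le1$. Otherwise apply Corollary~\ref{nestcor}(2) to $\cS$ to obtain $H,H'$, and put $K=H\cap H'$. By induction there is $s$ with $s\sim_Gw_G$ for all $G\in\cS\setminus\{H\}$. Then $w_H\sim_Kw_{H'}\sim_Ks$. Each $G\in\cS\setminus\{H\}$ satisfies $G\cap H\subseteq K$, so exchange gives $w$ with $w\sim_Hw_H$ and $w\sim_Gs$ for all these $G$.
\end{proof}

\begin{theorem}\label{represent}
For every world $w_0$ of an exchange frame $F$, there is a p-morphism from a full system to $F$ whose image contains $w_0$. If $A\notin\G$, or if $\sim_A$ is the identity in $F$, the system can be taken to be a hypercube.
\end{theorem}
\begin{proof}
We construct a Cartesian product indexed by $J$, where $J=A\cup\{e\}$ for the first assertion and $J=A$ for the second.

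First, a homomorphism $h$ into $F$ from a subset $Y$ of such a product extends to the whole product. By Zorn's lemma it suffices to add one point $s$. Let $\cS$ consist of those $G\in\G$ for which there is $y_G\in Y$ with $y_G\sim_Gs$. Since $y_G\sim_{G\cap H}y_H$, Lemma~\ref{patch} applies to the worlds $h(y_G)$. Let $h(s)$ be the world it provides. If $y\in Y$ and $y\sim_Gs$, then $h(y)\sim_Gh(y_G)\sim_Gh(s)$, as required.

Now let $P_0$ be a one-point product, mapped to $w_0$. Suppose that a homomorphism $h$ has been defined on a product $P_m$. A \emph{request} is a triple $r=(s,G,w)$ with $s\in P_m$, $G\in\G\setminus\{J\}$ and $h(s)\sim_Gw$. For each request add one new element to each factor indexed by $J\setminus G$, and let $P_{m+1}$ be the resulting product. Let $s^r$ agree with $s$ on $G$ and have the new elements for $r$ elsewhere. Put $h(s^r)=w$.

If $s^r$ is $\sim_H$-related to any other point where $h$ is now defined, then $H\subseteq G$. In that case $s^r\sim_Hs$ and, by monotonicity, $h(s^r)\sim_Hh(s)$. So the homomorphism condition for the new points follows from that on $P_m$. Extend $h$ to $P_{m+1}$.

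The union of the $P_m$ is a product on which all requests are met. If $J\in\G$, then $J=A$ and $\sim_A$ is the identity, so no requests are needed for $J$. Hence $h$ is a p-morphism.
\end{proof}

\section{Axiomatization}

Let $\G$ be acyclic. For each $K\in\G^\cap\setminus\G$, fix groups $G_1,\dots,G_r\in\G$ with intersection $K$, and let $\Box_K$ abbreviate $\Box_{G_1}\cdots\Box_{G_r}$. By (\ref{meet}), this has the intended meaning in full systems. Let $\SX_\G$ be the least normal logic containing the S5 axioms for each $\Box_K$ with $K\in\G^\cap$ and, for all $H,K\in\G^\cap$, the axiom
\[
\Dia_Kp\;\imp\;\Dia_H\bigwedge\{\Dia_Gp\mid G\in\G^\cap,\ G\cap H\subseteq K\}.\tag{\textbf X}
\]
For the family of singletons, the instance $K=\emptyset$, $H=\{i\}$ amounts to $\Dia_\emptyset p\imp\Dia_i\bigwedge_{j\ne i}\Dia_jp$. This is the independence axiom of \cite{BHT08}, which \textbf X generalizes.

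\begin{theorem}\label{axiom}
Let $\G$ be acyclic. Then $\FS(\G)=\SX_\G$. If $A\notin\G$, then also $\HC(\G)=\SX_\G$. If $A\in\G$, then $\HC(\G)$ is obtained by adding the axiom $p\imp\Box_Ap$.
\end{theorem}
\begin{proof}
Soundness holds because full systems are exchange frames and $\sim_A$ is the identity in a hypercube. For completeness we may assume that $\G$ is closed. Indeed $\G^\cap$ is acyclic, and expanding the abbreviations turns derivations for $\G^\cap$ into derivations for $\G$.

The relations of the canonical frame are equivalence relations. We check the exchange property. Let $t\sim_Ks$ be maximal consistent sets, and put
\[\Gamma=\{\psi\mid\Box_H\psi\in t\}\cup\{\Dia_G\chi\mid\chi\in s,\ G\cap H\subseteq K\}.\]
Any finite part of $\Gamma$ follows from one formula $\theta=\psi\wedge\bigwedge_{G\cap H\subseteq K}\Dia_G\chi$ with $\Box_H\psi\in t$ and $\chi\in s$. Since $\Dia_K\chi\in t$, axiom \textbf X gives $\Dia_H\theta\in t$, so $\theta$ is consistent. Thus $\Gamma$ extends to a maximal consistent set $u$, which is the world required.

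If $p\imp\Box_Ap$ is an axiom, the canonical relation $\sim_A$ is the identity. In each case a consistent formula holds at some world of the canonical model, and Theorem~\ref{represent} gives a system of the required kind that satisfies it.
\end{proof}

\section{Decidability}

We now bound the size of the systems needed to satisfy a formula. The idea is to eliminate two nest points at a time, at the cost of one exponential.

\subsection{Small systems}

A \emph{cube} over a finite set $V$ is a product $L=\prod_{i\in V}L_i$ of non-empty sets, regarded as a frame as before. Its \emph{width} is the largest $|L_i|$, or $1$ if $V$ is empty.

\begin{definition}[Imitation]
Let $h:L\to T$ and $h':L'\to T$ be homomorphisms from cubes over $V$ to a $\G$-frame $T$. We say that $h'$ \emph{imitates} $h$ if $h'(L')\subseteq h(L)$, and for all $G\in\G$ and $s'\in L'$ there is $s\in L$ with $h([s]_G)\subseteq h'([s']_G)$.
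\end{definition}

Put $b_n(q)=q^{2n}$ for $n=2,3$, and $b_n(q)=q^{2n}b_{n-2}(2^q)$ for $n\ge4$.

\begin{lemma}\label{small}
Let $\G$ be an acyclic family of subsets of $V$ with $\emptyset\in\G$ and $|V|=n\geq2$. Let $T$ be a finite $\G$-frame with $q$ worlds. Every homomorphism $h$ from a cube $L$ over $V$ to $T$ is imitated by a homomorphism from a cube of width at most $b_n(q)$.
\end{lemma}
\begin{proof}
We use induction on $n$, and write $\approx_G$ for the relations of $T$. We may assume $V\notin\G$, since the conditions concerning $V$ follow from $h'(L')\subseteq h(L)$. We may also assume that $T$ is monotone, since replacing each $\approx_G$ by the intersection of the $\approx_H$ with $H\subseteq G$ does not change the homomorphisms from cubes. Take $x,y$ from Corollary~\ref{nestcor}(1), so that no group contains both. Put $B=V\setminus\{x,y\}$, and write the points of $L$ as $(u,v,z)$ with $u\in L_x$, $v\in L_y$ and $z\in L_B=\prod_{i\in B}L_i$.

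\smallskip\noindent\emph{Eliminating $x$ and $y$.}
Make the power set $2^T$ a $(\G|B)$-frame as follows: $U\approx_EU'$ if $U$ and $U'$ meet the same $\approx_G$-classes for every $G\in\G$ with $G\cap B=E$. The map
\[f(z)=\{h(u,v,z)\mid u\in L_x,\ v\in L_y\}\]
is a homomorphism $L_B\to2^T$, because $z\sim_{G\cap B}z'$ implies $(u,v,z)\sim_G(u,v,z')$.

We choose a cube $Y$ over $B$ and a homomorphism $g:Y\to2^T$, with $g(Y)\subseteq f(L_B)$, such that for all $E\in\G|B$ and $z'\in Y$ there is $z\in L_B$ with
\begin{equation}\label{weak}
f(z)\approx_Eg(z')\qquad\text{and}\qquad\bigcup f([z]_E)\subseteq\bigcup g([z']_E).
\end{equation}
If $n\leq3$, let $g$ be the restriction of $f$ to at most $q$ points whose values cover $h(L)$. Here $E$ is $\emptyset$ or $B$, and $z=z'$ satisfies (\ref{weak}). If $n\geq4$, the induction hypothesis gives $g$ imitating $f$, with $Y$ of width at most $b_{n-2}(2^q)$. The inclusion $f([z]_E)\subseteq g([z']_E)$ implies both parts of (\ref{weak}).

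\smallskip\noindent\emph{Restoring $x$ and $y$.}
Identify $T$ with the integers modulo $q$. Let $\cK$ consist of $V$ and the groups containing $x$ or $y$. These groups form two chains, each with at most $n-1$ members, so $|\cK|\leq2n-1$. Put
\[L'_x=L'_y=T^\cK,\qquad L'_i=Y_i\times T^\cK\quad(i\in B).\]
This cube $L'$ has width at most $b_n(q)$. A point $s'\in L'$ consists of a \emph{base} $z'\in Y$ and functions $r_i:\cK\to T$ for $i\in V$. Its \emph{key} for $H\in\cK$ is $\kappa_H(s')=\sum_{i\in H}r_i(H)$.

Going up each of the two chains, we select an $\approx_H$-class $C_H(s')$ for each group $H$ in the chain. The \emph{candidates} are the $\approx_H$-classes that meet $g(z')$ and are included in the class selected for the preceding group of the chain, if there is one. Candidates exist because $g(z')$ is non-empty and $T$ is monotone. We select the candidate containing $\kappa_H(s')$ if there is one, and otherwise the first candidate in a fixed order.

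Let $Q(s')$ be the intersection of $g(z')$ with all the selected classes. To see that it is non-empty, write $g(z')=f(z)$. Choose $h(u,v,z)$ in the last class selected for $x$, and $h(u',v',z)$ in the last class selected for $y$, choosing arbitrarily if a chain is empty. As no group contains both $x$ and $y$, we have $h(u,v',z)\in Q(s')$.

Let $h'(s')$ be $\kappa_V(s')$ if this lies in $Q(s')$, and any element of $Q(s')$ otherwise. Then $h'(L')\subseteq h(L)$.

\smallskip\noindent\emph{The map $h'$ is a homomorphism.}
Let $s'\sim_Gs''$, with bases $z',z''$. Suppose that $G$ belongs to one of the chains. For each $H\subseteq G$ in that chain, the two points have the same key for $H$, and $g(z')$ and $g(z'')$ meet the same $\approx_H$-classes. By induction along the chain, $C_H(s')=C_H(s'')$ for all these $H$. In particular $h'(s')\approx_Gh'(s'')$. If instead $G\subseteq B$, then each value of $f$ lies within a single $\approx_G$-class, and this class is the same for $g(z')$ and $g(z'')$.

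\smallskip\noindent\emph{The map $h'$ imitates $h$.}
Fix $G\in\G$ and $s'\in L'$ with base $z'$. Put $E=G\cap B$ and take $z$ as in (\ref{weak}). Since $h'(s')\in g(z')$ and $f(z)\approx_Eg(z')$, some point $s=(u,v,z)$ satisfies $h(s)\approx_Gh'(s')$.

Let $t\in h([s]_G)$. Then $t\approx_Gh'(s')$, and by (\ref{weak}) we have $t\in g(z'')$ for some $z''\sim_Ez'$. Form $s''$ from $s'$ by changing the base to $z''$ and, for each $H\in\cK$ with $H\not\subseteq G$, changing $r_i(H)$ at one $i\in H\setminus G$ so that $\kappa_H(s'')=t$. Then $s''\sim_Gs'$.

For a group $H\subseteq G$ in one of the chains, the class $C_H(s'')=C_H(s')$ contains $h'(s')$, and hence $t$. For the remaining groups of the chains, taken in increasing order, the class of $t$ is a candidate and is selected by the key. So $t\in Q(s'')$. As $V\not\subseteq G$, we have $h'(s'')=\kappa_V(s'')=t$. Thus $h([s]_G)\subseteq h'([s']_G)$.
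\end{proof}

\begin{theorem}\label{fmp}
Let $\G$ be acyclic. If $\phi$ is satisfiable in a full system (or hypercube), it is satisfiable in one with at most $\exp_{\lfloor n/2\rfloor}(c|\phi|)$ global states, where $c$ depends only on $n$.
\end{theorem}
\begin{proof}
We may assume $\emptyset\in\G$. In the given model, the \emph{type} of a global state is the set of subformulae of $\phi$ true there. For $l\in L=L_1\times\dots\times L_n$, let $\Theta(l)$ be the set of types of the global states over $l$. All these types contain the same formulae of the form $\Box_G\psi$. Put
\[h(l)=\Big(\bigcap\Theta(l),\ \bigcup\Theta(l)\Big).\]
Let $T$ be the set of pairs of sets of subformulae. Relate two pairs by $\approx_G$ if their first components contain the same formulae $\Box_G\psi$. Then $h:L\to T$ is a homomorphism and $|T|\leq4^{|\phi|}$. Take $h':L'\to T$ from Lemma~\ref{small}. For each $l'\in L'$ choose $l$ with $h(l)=h'(l')$, and put $\Theta'(l')=\Theta(l)$. Consider the full system
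\[S'=\{(\theta,l')\mid l'\in L',\ \theta\in\Theta'(l')\},\]
with an atom true at $(\theta,l')$ when it belongs to $\theta$.

We show by induction that a subformula holds at $(\theta,l')$ exactly when it belongs to $\theta$. Only the case $\Box_G\psi$ needs attention. If $\Box_G\psi\in\theta$ and $l''\sim_Gl'$, then every type in $\Theta'(l'')$ contains $\Box_G\psi$, and hence $\psi$. If $\Box_G\psi\notin\theta$, take $l$ with $h([l]_G)\subseteq h'([l']_G)$. Then $h(l)\approx_Gh'(l')$, so $\Box_G\psi$ fails over $l$. Thus $\psi$ is missing from the first component of some member of $h([l]_G)$. This member is $h'(l'')$ for some $l''\sim_Gl'$, and some type in $\Theta'(l'')$ omits $\psi$.

Imitation for $G=\emptyset$ gives $h(L)=h'(L')$. So $\phi$ belongs to the second component of some $h'(l')$, and is satisfied in $S'$. If the original system is a hypercube, each $\Theta'(l')$ is a singleton and $S'$ is isomorphic to a hypercube. Finally, $|S'|\le2^{|\phi|}b_n(4^{|\phi|})^n$, which gives the stated bound.
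\end{proof}

Guessing such a model and evaluating $\phi$ in it proves decidability, and the upper bound of Theorem~\ref{complexity}.

\subsection{A matching lower bound}

Let $\G$ be the family of intervals, including $\emptyset$, and let $m=\lfloor n/2\rfloor$. We use nested counters in the manner of Stockmeyer \cite{Sto74}. Pratt-Hartmann, Szwast and Tendera \cite{PST19} obtain a similar bound in this way for the fluted fragment of first-order logic.

A \emph{domino system} is a finite set $D$ with relations $R_h,R_v\subseteq D^2$. A tiling assigns members of $D$ to cells so that horizontal neighbours are related by $R_h$ and vertical neighbours by $R_v$. The following problem is $m$-NEXPTIME-hard \cite[Theorem~6.1.2]{BGG97}: given a domino system, a word $d_1\dots d_r\in D^*$ and $\ell\geq r$ in unary, is there a tiling of the torus of side $\exp_m(\ell)$ in which the word occurs along a row?

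\begin{theorem}
This problem reduces in polynomial time to satisfiability for $\G$, both in full systems and in hypercubes.
\end{theorem}
\begin{proof}
For $1\le j\le m$ put $a_j=j$, $b_j=2m+1-j$, $I_j=[a_j,b_j]$ and $N_j=\exp_j(\ell)$. We construct formulae $\gamma_j,\Eq_j,\Lt_j,\Su_j$ with the following property. In a model on a full system where $\gamma_j$ holds everywhere, each local state of $a_j$ or $b_j$ encodes a number below $N_j$, and all these numbers occur for both agents. At a global state where $a_j$ has number $\mu$ and $b_j$ has number $\nu$, the formulae $\Eq_j,\Lt_j,\Su_j$ express $\mu=\nu$, $\mu<\nu$ and $\nu\equiv\mu+1\pmod{N_j}$.

For $j=1$, the $\ell$ bits of the two numbers are the truth values of $\Box_{a_1}p_i$ and of $\Box_{b_1}p'_i$, for $i<\ell$. The three comparisons are Boolean combinations of these of polynomial size. The formula $\gamma_1=\Dia_{a_1}\Su_1\wedge\Dia_{b_1}\Eq_1$ forces all numbers to occur.

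For level $j+1$, take new atoms $p,p'$ and put
\[\alpha=\Box_{\{a_j,a_{j+1}\}}p,\quad\beta=\Box_{\{b_{j+1},b_j\}}p',\quad
\forall_a=\Box_{I_j\setminus\{a_j\}},\quad\forall_b=\Box_{I_j\setminus\{b_j\}},\quad\forall_{ab}=\Box_{I_{j+1}}.\]
All these groups are intervals. On formulae whose truth depends only on the agents in $I_j$, the last three operators quantify over the states of $a_j$, of $b_j$, and of both. Define
\begin{align*}
\Eq_{j+1}&=\forall_{ab}(\Eq_j\imp(\alpha\biimp\beta)),\\
\Su_{j+1}&=\forall_{ab}\big(\Eq_j\imp((\alpha\biimp\beta)\biimp\neg\forall_a(\Lt_j\imp\alpha))\big),\\
\Lt_{j+1}&=\neg\forall_{ab}\neg\big(\Eq_j\wedge\neg\alpha\wedge\beta\wedge\forall_b((\Lt_j\wedge\neg\beta)\imp\forall_a(\Eq_j\imp\neg\alpha))\big),\\
\gamma_{j+1}&=\gamma_j\wedge\big(\forall_a(\Eq_j\imp\alpha)\vee\forall_a(\Eq_j\imp\neg\alpha)\big)\wedge\big(\forall_b(\Eq_j\imp\beta)\vee\forall_b(\Eq_j\imp\neg\beta)\big)\\
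&\qquad\wedge\Dia_{a_{j+1}}\Su_{j+1}\wedge\Dia_{b_{j+1}}\Eq_{j+1}.
\end{align*}
Since all numbers occur for $b_j$, the second conjunct of $\gamma_{j+1}$ makes $\alpha$ depend only on the state of $a_{j+1}$ and the number $\mu$ of $a_j$. We take its truth value as bit $\mu$ of the number of $a_{j+1}$, and treat $\beta$ in the same way. Then $\Eq_{j+1}$ says that all bits agree. The formula $\Su_{j+1}$ says that the bits differ exactly at the positions below which the first number has only ones. The formula $\Lt_{j+1}$ says that the bits at some position are $0$ and $1$, and at no higher position are they $1$ and $0$. The last two conjuncts force all numbers to occur.

Conversely, suppose we are given surjective assignments of numbers to the local states of a hypercube, at all levels. Letting the atoms express the corresponding bits makes $\gamma_m$ true everywhere and encodes those numbers.

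Take two copies $\gamma,\Eq,\Su$ and $\gamma',\Eq',\Su'$ of the formulae of level $m$, on disjoint atoms. Each state of $a_m$ or $b_m$ now encodes a cell of the torus. Using new atoms, say that it carries tile $d$ if $\Box_{a_m}t_d$, respectively $\Box_{b_m}t'_d$, holds. Let $\psi$ be the conjunction of $\gamma$, $\gamma'$,
\[\Dia_{a_m}(\Su\wedge\Eq')\wedge\Dia_{a_m}(\Eq\wedge\Su')\wedge\Dia_{b_m}(\Eq\wedge\Eq'),\]
and the Boolean statements that both agents carry exactly one tile, and that the two tiles are equal if $\Eq\wedge\Eq'$, related by $R_h$ if $\Su\wedge\Eq'$, and related by $R_v$ if $\Eq\wedge\Su'$. Put $\omega_{r+1}=\top$ and
\[\omega_i=\Box_{a_m}t_{d_i}\wedge\Dia_{a_m}\big(\Su\wedge\Eq'\wedge\Dia_{b_m}(\Eq\wedge\Eq'\wedge\omega_{i+1})\big).\]
For fixed $m$, the formula $\omega_1\wedge\Box_\emptyset\psi$ is computable in polynomial time. If it is satisfied in a full system, then every cell occurs for both agents. The tile therefore depends only on the cell, and we obtain a tiling containing the word. Conversely, such a tiling gives a model on the hypercube in which the states of $a_j$ and $b_j$ are the pairs of numbers below $N_j$, and any remaining agent has one state.
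\end{proof}

This completes the proof of Theorem~\ref{complexity}.

\section{Cyclic families}

In this section $x_1,G_1,\dots,x_k,G_k$ is a shortest cycle in $\G$, and $X=\{x_1,\dots,x_k\}$. We show that the operators $\Box_{G_j}$ can describe labelled graphs with constraints on their triangles. All three negative results follow from this.

\subsection{Describing labelled graphs}

The groups of the cycle may contain agents outside $X$, which we must control. Let $Z=\bigcap_jG_j$ and $B_j=(G_{j-1}\cap G_j)\setminus Z$. Let $P_j$ be the set of agents that lie in $G_j$ and in no other group of the cycle.

\begin{lemma}\label{blocks}
The sets $Z,B_1,\dots,B_k,P_1,\dots,P_k$ are pairwise disjoint, and $G_j=Z\cup B_j\cup P_j\cup B_{j+1}$.
\end{lemma}
\begin{proof}
It suffices to show that an agent $y\notin Z$ lying in at least two groups of the cycle lies in exactly two, and that they are consecutive. This is clear for $y\in X$. Otherwise, after rotating the indices, $y$ lies in $G_1$ and $G_j$ for some $3\leq j\leq k$, and in none of $G_2,\dots,G_{j-1}$. Then $y,G_1,x_2,\dots,x_j,G_j$ is a cycle, so $j=k$.
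\end{proof}

\begin{definition}[Specifications]
A \emph{specification} $\Sigma$ consists of a finite set $\Lambda$ of labels with a distinguished member $\iota$, a set $\cR$ of subsets of $\Lambda$, and a set $\Delta\subseteq\Lambda^3$ whose members $(a,b,c)$ obey the \emph{identity laws}: $a=\iota$ implies $b=c$, and $b=\iota$ implies $a=c$. A \emph{solution} is a non-empty set $U$ with a map $\lambda:U^2\to\Lambda$ such that
\begin{itemize}
\item $\lambda(u,u)=\iota$ and $(\lambda(u,v),\lambda(v,w),\lambda(u,w))\in\Delta$ for all $u,v,w\in U$;
\item for all $u\in U$ and $R\in\cR$ there is $v\in U$ with $\lambda(u,v)\in R$.
\end{itemize}
\end{definition}

Take atoms $p_{j,a}$ for $1\le j\le k$ and $a\in\Lambda$. Write $[j{:}a]$ for $\Box_{G_j}p_{j,a}$, read ``the $j$th label is $a$''. For $R\subseteq\Lambda$ put
\[\delta=\bigwedge_j[j{:}\iota],\qquad
\langle R\rangle\chi=\Dia_{G_k}\Big(\Big(\bigvee_{a\in R}[1{:}a]\Big)\wedge\Dia_{G_1}\Dia_{G_2}(\delta\wedge\chi)\Big).\]
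Let $\phi_\Sigma=\delta\wedge\Box_{G_1}\cdots\Box_{G_k}\psi$, where $\psi$ is the conjunction of the following:
\begin{enumerate}
\item[(i)] for each $j$, exactly one of the formulae $[j{:}a]$ holds;
\item[(ii)] $\big(\bigwedge_{2<j<k}[j{:}\iota]\big)\imp\bigvee_{(a,b,c)\in\Delta}([1{:}a]\wedge[2{:}b]\wedge[k{:}c])$;
\item[(iii)] $\delta\imp\langle R\rangle\top$, for each $R\in\cR$.
\end{enumerate}

\begin{lemma}\label{interpret}
\begin{enumerate}
\item If $\Sigma$ has a solution, then $\phi_\Sigma$ is satisfiable in a hypercube.
\item Suppose that $\phi_\Sigma$ holds at $s_0$ in a model on a full system. Let $U$ be the set of states in $[s_0]_Z$ satisfying $\delta$. Then $\Sigma$ has a solution $(U,\lambda)$ such that, for all $R$ and $\chi$, the formula $\langle R\rangle\chi$ holds at $u\in U$ if and only if $\chi$ holds at some $v\in U$ with $\lambda(u,v)\in R$.
\end{enumerate}
\end{lemma}
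\begin{proof}
For (1), let $(U,\lambda)$ be a solution. Give each $x_j$ the set of states $U$, and every other agent one state. At $(u_1,\dots,u_k)$, let the $j$th label be $\lambda(u_j,u_{j+1})$ for $j<k$, and let the $k$th be $\lambda(u_1,u_k)$. Then (i) holds. Under the antecedent of (ii), the second identity law gives $\lambda(u_1,u_3)=\dots=\lambda(u_1,u_k)$, so (ii) holds. For (iii), choose $v$ with $\lambda(u_1,v)\in R$ and follow the path
\[(u_1,\dots,u_k)\sim_{G_k}(u_1,v,u_3,\dots,u_k)\sim_{G_1}(u_1,v,\dots,v)\sim_{G_2}(v,\dots,v).\]
So $\phi_\Sigma$ holds at every constant tuple.

For (2), note that $\psi$ holds throughout $[s_0]_Z$, by (\ref{meet}). For $u^1,\dots,u^k\in U$, let $[u^1,\dots,u^k]$ be a state that agrees with $s_0$ on $Z$ and with $u^j$ on $B_j\cup P_j$ for each $j$. By Lemma~\ref{blocks} such a state exists, and its $j$th label depends only on $u^j$ and $u^{j+1}$. Call this label $\lambda_j(u^j,u^{j+1})$. Then $\lambda_j(u,u)=\iota$. Applying (ii) at $[u,v,w,\dots,w]$ gives
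\[(\lambda_1(u,v),\lambda_2(v,w),\lambda_k(w,u))\in\Delta.\]
The cases $v=w$ and $v=u$ show that $\lambda_1(u,w)=\lambda_k(w,u)=\lambda_2(u,w)$. Let $\lambda(u,w)$ be this common value. The first condition on a solution follows.

If $\lambda(u,v)\in R$ and $\chi$ holds at $v$, then the path
\[u\sim_{G_k}[u,v,u,\dots,u]\sim_{G_1}[u,v,\dots,v]\sim_{G_2}v\]
shows that $\langle R\rangle\chi$ holds at $u$. Conversely, suppose that $u\sim_{G_k}s\sim_{G_1}t\sim_{G_2}v$, that $s$ has first label $a\in R$, and that $\delta\wedge\chi$ holds at $v$. Then $v\in U$, and $s$ agrees with $u$ on $B_1$ and with $v$ on $B_2$. Take a state agreeing with $s$ on $G_1$ and with $v$ on all other agents. It agrees with $v$ on $G_2,\dots,G_{k-1}$, and with $[u,v,\dots,v]$ on $G_k$. Its labels are therefore $a,\iota,\dots,\iota,\lambda(u,v)$, and (ii) gives $\lambda(u,v)=a$. This proves the equivalence. The second condition on a solution now follows from (iii).
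\end{proof}

\subsection{Undecidability and infinite models}

\begin{theorem}\label{undec}
If $\G$ has a cycle, then $\FS(\G)$ and $\HC(\G)$ are undecidable.
\end{theorem}
\begin{proof}
It is undecidable whether a domino system $(D,R_h,R_v)$ tiles $\mathbb N\times\mathbb N$ \cite{Ber66}. Let $\Lambda$ consist of $D$ and three new labels $\iota,\sigma,o$, and let $\cR=\{\{\sigma\},D\}$. Let $\Delta$ consist of the triples $(a,b,c)$ that obey the identity laws and the conditions
\[a=\sigma,\ c\in D\ \text{ implies }\ (c,b)\in R_h;\qquad a\in D,\ b=\sigma\ \text{ implies }\ (a,c)\in R_v.\]
A tiling $\tau$ gives a solution on two disjoint copies of $\mathbb N$. The label from $i$ to $j$ is $\tau(i,j)$ if they lie in different copies. Within a copy it is $\iota$ if $j=i$, $\sigma$ if $j=i+1$, and $o$ otherwise.

Conversely, in a solution choose $u_0,v_0$ with $\lambda(u_0,v_0)\in D$, and then sequences with $\lambda(u_i,u_{i+1})=\lambda(v_j,v_{j+1})=\sigma$. The triples $u_i,u_{i+1},v_j$ and $u_i,v_j,v_{j+1}$ show by induction that $\tau(i,j)=\lambda(u_i,v_j)$ is a tiling. By Lemma~\ref{interpret}, $\neg\phi_\Sigma$ belongs to either logic exactly when there is no tiling.
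\end{proof}

\begin{theorem}\label{nofmp}
If $\G$ has a cycle, then neither $\FS(\G)$ nor $\HC(\G)$ has the finite model property.
\end{theorem}
\begin{proof}
Let $\Lambda=\{\iota,\sigma,\rho,o\}$ and $\cR=\{\{\sigma\}\}$. Let $\Delta$ consist of the triples obeying the identity laws in which, if $a=\sigma$, then $b=\rho$ holds exactly when $c=\iota$. The natural numbers form a solution, with $\iota,\sigma,\rho$ labelling equality, successor and predecessor. Write $\langle\rho\rangle$ for $\langle\{\rho\}\rangle$. The formula $\chi=\phi_\Sigma\wedge\neg\langle\rho\rangle\top$ holds at $(0,\dots,0)$ in the hypercube of Lemma~\ref{interpret}(1). So $\neg\chi$ belongs to neither logic.

Suppose that $\chi$ holds at $u_0$ in a full system. In the solution of Lemma~\ref{interpret}(2), choose $u_1,u_2,\dots$ with $\lambda(u_i,u_{i+1})=\sigma$. Then $\lambda(u_{i+1},v)=\rho$ exactly when $\lambda(u_i,v)=\iota$. One such $v$ is $u_i$, and every such $v$ satisfies $\lambda(v,w)=\lambda(u_i,w)$ for all $w$. By induction,
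\[\eta_i=\langle\rho\rangle^i\top\wedge\neg\langle\rho\rangle^{i+1}\top\]
holds at $u_i$. Hence both logics contain $\chi\imp\Dia_{G_1}\cdots\Dia_{G_k}\eta_i$ for every $i$. The $\eta_i$ are mutually exclusive in every Kripke model, since $\langle\rho\rangle^{i+1}\top$ implies $\langle\rho\rangle^i\top$. So any model of either logic in which $\chi$ is satisfied is infinite.
\end{proof}

\subsection{No finite axiomatization}

We adapt Monk's combination of Ramsey's theorem with ultraproducts \cite{Mon69}, in the form using coloured graphs described in \cite{HH02}.

Let $C$ and $D$ be non-empty sets of \emph{colours} and \emph{shades}. Put $\Lambda=\{\iota\}\cup(C\times D)$. Let $\Delta$ contain all triples obeying the identity laws, except those consisting of three labels of $C\times D$ with the same colour. A \emph{network} on a set $U$ is a symmetric map $\lambda:U^2\to\Lambda$ satisfying the first condition on a solution. It is \emph{strict} if $\lambda(u,v)=\iota$ only when $u=v$. By the identity laws, every network is the pullback of a strict one along a surjection.

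Let $F(C,D)$ be the $\G$-frame whose worlds are the networks on $X$, two of them being related by $\sim_G$ if they agree on $(G\cap X)^2$.

For $N\geq1$, let $C_N$ have $N$ elements. By Ramsey's theorem there is a finite $D_N$ such that every $N$-colouring of its two-element subsets has a monochromatic triangle. Put $F_N=F(C_N,D_N)$.

\begin{lemma}\label{bad}
No $F_N$ validates $\FS(\G)$.
\end{lemma}
\begin{proof}
Fix $c\in C_N$. Let $\Sigma$ consist of the above $\Lambda$ and $\Delta$, with $\cR=\{\{(c,d)\}\mid d\in D_N\}$. A solution would contain points $u$ and $v_d$, for $d\in D_N$, with $\lambda(u,v_d)=(c,d)$. The identity laws give $\lambda(v_d,v_{d'})\neq\iota$ for $d\ne d'$. Order $D_N$, and colour each pair $d<d'$ by the colour of this label. A monochromatic triangle then violates $\Delta$. So there is no solution, and $\neg\phi_\Sigma\in\FS(\G)$.

In $F_N$, let $p_{j,a}$ hold at $\omega$ when $\omega(x_j,x_{j+1})=a$. Conditions (i) and (ii) hold everywhere, as in Lemma~\ref{interpret}(1). Let $\omega_0$ be the network with all labels $\iota$. Given $a\neq\iota$, let $\omega_j$ have label $a$ between $x_j$ and each other node, and $\iota$ elsewhere. If $\omega$ satisfies $\delta$, then $\omega\sim_{G_k}\omega_2\sim_{G_1}\omega_1\sim_{G_2}\omega_0$, which verifies (iii). So $\phi_\Sigma$ holds at $\omega_0$.
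\end{proof}

\begin{lemma}\label{good}
A formula $\chi$ that is satisfiable in infinitely many $F_N$ is satisfiable in a hypercube.
\end{lemma}
\begin{proof}
Take a non-principal ultraproduct of models satisfying $\chi$ on these frames. A network on $X$ is a finite tuple of labels subject to a first-order condition. By \L o\'s's theorem, the ultraproduct is therefore a model $M$ on a frame $F(C,D)$ with $C$ infinite, and $\chi$ holds at one of its worlds.

For a strict network $(U,\lambda)$ over $C$ and $D$, regard $U^X$ as a hypercube in which the agents outside $X$ have one state. Let $h(s)$ be the pullback of $\lambda$ along $s\in U^X$. Then $h$ is a homomorphism to $F(C,D)$.

Suppose that $U$ is finite and $h(s)\sim_G\omega$. We can extend $U$ to a finite strict network with a tuple $t\sim_Gs$ such that $h(t)=\omega$. Indeed, $\omega$ is the pullback of a strict network $W$ along a surjection $t:X\to W$. Since $\omega$ and $h(s)$ agree on $(G\cap X)^2$, we may rename the nodes of $W$ so that $t$ and $s$ agree on $G\cap X$ and $W\cap U=s(G\cap X)$. The two labellings agree on this intersection. Give the edges between $W\setminus U$ and $U\setminus W$ pairwise distinct unused colours, with arbitrary shades. A triangle not contained in $U$ or $W$ has one of these edges, and so is not monochromatic.

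Start with a finite strict network such that $\chi$ holds in $M$ at some $h(s)$. At each stage, consider each tuple $s$ already present and each subformula $\Box_G\theta$ of $\chi$ false at $h(s)$. Extend the network by a tuple $t\sim_Gs$ such that $\theta$ is false at $h(t)$. Each stage is finite. Let $U$ be the union, and pull the valuation of $M$ back to $U^X$. By induction, each subformula of $\chi$ has the same truth value at $s$ as at $h(s)$.
\end{proof}

\begin{theorem}\label{nonfin}
If $\G$ has a cycle, then neither $\FS(\G)$ nor $\HC(\G)$ is finitely axiomatizable.
\end{theorem}
\begin{proof}
The conjunction of a finite set of axioms for either logic would be valid on hypercubes. By Lemma~\ref{good} it would be valid on some $F_N$. That frame would validate the whole logic, contrary to Lemma~\ref{bad}.
\end{proof}

Theorem~\ref{main} now follows. Condition (1) implies the others by Theorems~\ref{axiom} and~\ref{fmp}. Clearly (5) implies (4). Each of (2), (3) and (4) implies (1), by Theorems~\ref{nonfin}, \ref{undec} and~\ref{nofmp}.

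\section{Homogeneous broadcast systems}

In a homogeneous broadcast system \cite[Section~6]{LMR00}, the agents and the environment start in any combination of their initial private states. They act synchronously, and each agent observes its own private state and all broadcast actions. The worlds of the associated frame are the finite traces of a joint protocol. Two traces are related by $\sim_i$ if agent $i$ makes the same sequence of observations in both. We interpret $\Box_G$ by $\bigcap_{i\in G}\sim_i$ for $G\neq\emptyset$, and $\Box_\emptyset$ as common knowledge, that is, truth throughout the connected component.

We use two facts from that paper. First, each connected component of such a frame is isomorphic to the frame of a product $L_e\times L_1\times\dots\times L_n$. Second, every product arises as a component: take its factors as the sets of initial private states, allow only the null action, and consider the traces of length one.

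\begin{theorem}
For every family $\G$, the logic of homogeneous broadcast frames is $\FS(\G)$. It is therefore decidable, finitely axiomatizable, or has the finite model property exactly when $\G$ is acyclic. In that case it is $\SX_\G$, and the bounds of Theorem~\ref{complexity} apply.
\end{theorem}
\begin{proof}
By the two facts, it is the logic of all products, and these are full systems. Conversely, let $S\subseteq L_e\times L_1\times\dots\times L_n$ be full. Map the product onto $S$ by fixing the points of $S$ and sending every other point to a point of $S$ with the same local states for the agents. This is a surjective p-morphism, so every formula valid on products is valid on $S$.
\end{proof}

\section{Conclusions and further work}

For full systems, hypercubes and homogeneous broadcast systems, one combinatorial condition on the groups determines whether the logic of their knowledge is finitely axiomatizable, is decidable, and has the finite model property. Individual knowledge, common knowledge and the distributed knowledge of all agents can always be added without affecting these properties, since they create no cycle.

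Theorem~\ref{complexity} gives the worst case for each number of agents, but not the complexity of each acyclic family. It would be useful to know, for example, exactly which families stay within NEXPTIME. We have also not considered temporal operators, for which broadcast systems may require further restrictions.

\end{document}
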